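\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{subsection}

\newcommand{\vi}{${\sf (i)}\;$}
\newcommand{\vii}{${\sf (ii)}\;$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\var}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
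\DeclareMathOperator{\len}{length}

\begin{document}
\title{Primitive ideals and symplectic leaves in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg's Irreducibility theorem identifies the associated variety of a primitive
ideal with the closure of a symplectic leaf, for filtered quantizations of complex
Poisson varieties with finitely many leaves. We remove the assumption that the
Poisson variety has characteristic zero. The theorem is proved for prime ideals in
quantizations over a complete discrete valuation ring, provided that, in residue
characteristic $p$, the quantization parameter satisfies $|\hbar|<|p|^{1/(p-1)}$.
This range is exact: for every ring and every $\hbar$ outside it, there is a primitive
ideal with reducible associated variety. The main step is a pair of dimension
inequalities that hold for an arbitrary Poisson structure. One of them is Bernstein's
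inequality for $p$-adic quantizations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}

\subsection{}
A {\it primitive ideal} of an associative algebra is the annihilator of a simple
module. If the algebra degenerates to a commutative one, with spectrum $X$, then each
ideal $I$ determines a closed subset $\var(I)\subset X$, its {\it associated variety}.
For a primitive ideal in the enveloping algebra of a complex semisimple Lie algebra,
$\var(I)$ is the closure of one nilpotent orbit, by the work of Borho--Brylinski
\cite{BoBr}, Joseph \cite{J} and Kashiwara--Tanisaki \cite{KT}. Ginzburg \cite{Gi},
adapting an argument of Vogan \cite{Vo}, showed that this is a fact of Poisson
geometry. His {\it Irreducibility theorem} applies to any filtered $\C$-algebra for
which $X$ has finitely many symplectic leaves, and it says that $\var(I)$ is the
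closure of one of them. Losev went on to study prime ideals when the limit is only
finite over its center, both for filtered algebras and for formal deformations
\cite{L1}, and the relation between $\var(I)$ and the supports of modules \cite{L2}.

In all of this work $X$ has characteristic zero. The assumption enters at the first
step of \cite{Gi}, where one needs to know that the associated primes of a Poisson
ideal are Poisson. In characteristic $p$ nothing of the kind is true. Any ideal
generated by $p$-th powers is Poisson, so {\it every} closed subset is the zero set of
a Poisson ideal.

\subsection{}
Many algebras of characteristic zero have their associated varieties in
characteristic $p$. This is so for $p$-adic completions of enveloping algebras, of
Cherednik algebras and of $q$-deformations. Ardakov and Wadsley \cite{AW} point out
that Gabber's involutivity theorem \cite{Ga} is not available in this situation. They
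prove Bernstein's inequality for completed Weyl algebras by other means, and transfer
it to semisimple Lie algebras through the flag variety. Stanciu \cite{St} proved that
ideals with a given central character in completed enveloping algebras of semisimple
Lie algebras are controlled by ideals of the usual enveloping algebra. Tikaradze
\cite{T} treated lifts, to the Witt vectors, of an Azumaya algebra on a smooth
symplectic variety, and showed that their flat ideals are centrally generated. There
are also results on the supports of reductions of a fixed $D$-module modulo
sufficiently large primes, see \cite{Bi}, \cite{VdB}, \cite{E}. Each of these works
uses special features of the algebra at hand.

We prove the Irreducibility theorem over an arbitrary complete discrete valuation ring.
The algebra need not carry a filtration or a group action, its reduction need only be
finite over its center, and $X$ may be singular and nonreduced. Commutators are
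assumed to be divisible by a parameter $\hbar$, and the only new hypothesis is the
inequality $|\hbar|<|p|^{1/(p-1)}$. We then show that the theorem is false for every
other value of $\hbar$. Ginzburg's theorem is a special case, with ground ring
$\C[[t]]$, see \S\ref{filtered}.

The missing fact about associated primes is replaced by a numerical statement: a
component of $\var(I)$ cannot have smaller dimension than the rank of the Poisson
bracket on it. We obtain this by comparing two estimates for the length of a finite
quotient of the algebra. The idea of such a comparison goes back to Joseph's proof of
Bernstein's inequality for the Weyl algebra, cf.\ \cite[Ch.~8]{MR}. Embedded
components are then removed by elementary modifications of lattices, in the manner of
Langton \cite{La}. The last step, an extension across a subset of codimension two, is
the one used by Vogan and Ginzburg.

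\section{Main results}

\subsection{}
Let $R$ be a complete discrete valuation ring with uniformizer $\pi$, residue field
$k$ and field of fractions $K$. The valuation $v$ is normalized by $v(\pi)=1$. We fix
a nonzero element $\hbar\in\pi R$.

\begin{definition}
A {\em quantization with parameter $\hbar$} is a unital $R$-algebra $A$, together with
a unital $R$-subalgebra $\cZ$, such that:

${\sf (Q1)}$ $A$ is $\pi$-torsion free and $\pi$-adically complete;

${\sf (Q2)}$ $[\cZ,A]\subset\hbar A$ and $[\cZ,\cZ]\subset\hbar\cZ$;

${\sf (Q3)}$ the image $Z$ of $\cZ$ in $A/\pi A$ is a finitely generated $k$-algebra,
and $A/\pi A$ is a finite $Z$-module.
\end{definition}

The basic case is $\cZ=A$. Condition (Q2) also holds if $\cZ$ is the preimage of the
center of $A/\hbar A$, as in the theory of Poisson orders \cite{BrGo}.

The rings $A$ and $A_K=A[1/\pi]$ are Noetherian, and finitely generated $A$-modules
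are $\pi$-adically complete. Each $z\in\cZ$ defines a derivation
$\xi_z=\hbar^{-1}[z,-]$ of $A$, and these derivations induce a Poisson bracket on $Z$.
Put $X=\Spec Z$. For a point $x\in X$, not necessarily closed, let $\dim x$ be the
dimension of its closure. Let $\rk x$ be the rank at $x$ of the matrix of brackets of
a set of generators of $Z$. This is an even number, and it can only drop under
specialization.

\begin{definition}\label{leaves}
A closed subset $W\subset X$ {\em has finitely many leaves} if, for every $r$, each
connected component of $\{x\in W\mid \rk x=r\}$ is irreducible of dimension $r$. These
components are the {\em leaves} of $W$.
\end{definition}

A complex Poisson variety with finitely many symplectic leaves satisfies this
condition, with the same leaves, by \cite[Prop.~3.7]{BrGo}.

A {\it lattice} in a finitely generated $A_K$-module $M$ is a finitely generated
$A$-submodule $M_0$ that spans $M$ over $K$. We put
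$\var(M)=\Supp_Z(M_0/\pi M_0)$. As usual, this set does not depend on the lattice,
and $\var(M')\subset\var(M)$ for $M'\subset M$. For a two-sided ideal $I\subset A_K$
we write $\var(I)$ for the variety of the module $A_K/I$.

We call $\hbar$ {\it admissible} if either $\operatorname{char}k=0$, or
$\operatorname{char}k=p>0$ and
\begin{equation}\label{adm}
(p-1)\,v(\hbar)>v(p),\qquad\text{that is,}\qquad |\hbar|<|p|^{1/(p-1)}.
\end{equation}
In both cases $K$ has characteristic zero. If $R$ is unramified and $p$ is odd, then
every $\hbar$ is admissible. The following theorem is proved in \S\ref{sec-irr}.

\begin{theorem}[Irreducibility theorem]\label{irr}
Let $A$ be a quantization with admissible parameter, and let $I\subset A_K$ be a prime
ideal, for instance a primitive one. Suppose that $X$, or just some closed subset
$W\supset\var(I)$, has finitely many leaves. Then $\var(I)$ is the closure of a single
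leaf.
\end{theorem}

\subsection{}
The next result, proved in \S\ref{sec-dim}, needs no assumption on the leaves.

\begin{theorem}[Dimension inequalities]\label{ineq}
Let $A$ be a quantization with admissible parameter.

\vi If $I\subset A_K$ is a two-sided ideal and $\zeta$ is a generic point of
$\var(I)$, then $\dim\zeta\geq\rk\zeta$.

\vii If $M$ is a finitely generated $A_K$-module and $\zeta$ is a generic point of
$\var(M)$, then $\dim\zeta\geq\frac12\rk\zeta$.
\end{theorem}

Some restriction on $\hbar$ is to be expected, since quantum tori at roots of unity,
and many quantizations in equal characteristic $p$ \cite{BK}, have large centers. In
\S\ref{sec-sharp} we show that \eqref{adm} is the exact condition, over every $R$.

\begin{theorem}[Sharpness]\label{sharp}
Suppose that $\hbar$ is not admissible. Then there are quantizations with parameter
$\hbar$ and with $\cZ=A$, such that $X$ is a smooth irreducible symplectic variety and,
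respectively:

\vi $\dim X=4$, and $A_K$ has a primitive ideal $I$ with $\var(I)$ reducible;

\vii $\dim X=2$, and $A_K$ has a module of dimension $p$ over $K$, so that both parts
of Theorem \ref{ineq} fail.
\end{theorem}

\begin{remark}
The new content of these theorems is in residue characteristic $p$. In residue
characteristic zero more is known: there are finitely many prime ideals \cite{L1},
and, under further hypotheses, the variety of a simple module determines that of its
annihilator \cite{L2}. We do not prove these two statements in mixed characteristic.
\end{remark}

\section{Proof of Theorem \ref{ineq}}\label{sec-dim}

\subsection{}
In this section and the next one, $\hbar$ is admissible. Put $\epsilon=v(\hbar)$ if
$\operatorname{char}k=0$, and $\epsilon=v(\hbar)-v(p)/(p-1)$ otherwise. Then
$\epsilon>0$. Since the exponent of $p$ in $n!$ is at most $(n-1)/(p-1)$, every
multi-index $\beta\neq0$ satisfies
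\begin{equation}\label{fact}
v\bigl(\hbar^{|\beta|-1}/\beta!\bigr)\geq\epsilon\,(|\beta|-1).
\end{equation}
We fix an integer $w\geq3$ with $w\epsilon\geq2$.

Let $z_1,\dots,z_r\in\cZ$. Write $\xi_i=\xi_{z_i}$ and $u_{ij}=\xi_i(z_j)=-u_{ji}$.
Let $z^\alpha=z_1^{\alpha_1}\cdots z_r^{\alpha_r}$, in this order. For a polynomial
$P=\sum P_\alpha t^\alpha\in R[t_1,\dots,t_r]$, put $P(z)=\sum P_\alpha z^\alpha$. Set
$\delta_j(a)=az_j-z_ja$ and $\delta^\beta=\delta_r^{\beta_r}\cdots\delta_1^{\beta_1}$.
Left and right multiplication by $z_j$ commute, so the binomial formula gives
\begin{equation}\label{move}
a\,z^\alpha=\sum_{\beta\leq\alpha}\binom{\alpha}{\beta}z^{\alpha-\beta}\,\delta^\beta(a),
\qquad \delta^\beta(a)\in\hbar^{|\beta|}A .
\end{equation}

\begin{lemma}\label{chain}
There are elements $\gamma_{i\beta}\in\pi^{\lceil\epsilon(|\beta|-1)\rceil}A$ such that,
for every polynomial $P$,
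\[
\xi_i\bigl(P(z)\bigr)=\sum_{j}(\partial_jP)(z)\,u_{ij}
+\sum_{|\beta|\geq2}(\partial^\beta P)(z)\,\gamma_{i\beta}.
\]
\end{lemma}

\begin{proof}
The binomial formula also gives
$\xi_i(z_j^n)=\sum_{m\geq1}\binom nm z_j^{n-m}\delta_j^{m-1}(u_{ij})$. Apply the
Leibniz rule to $z^\alpha$, and use \eqref{move} to move the coefficients to the right
of $z_{j+1},\dots,z_r$. The result is
\[
\xi_i(z^\alpha)=\sum_{0\neq\beta\leq\alpha}\binom\alpha\beta z^{\alpha-\beta}c_{i\beta},
\qquad
c_{i\beta}=\delta_r^{\beta_r}\cdots\delta_{j+1}^{\beta_{j+1}}\delta_j^{\beta_j-1}(u_{ij})
\in\hbar^{|\beta|-1}A,
\]
where $j$ is the first index with $\beta_j\neq0$. Put
$\gamma_{i\beta}=c_{i\beta}/\beta!$ and use \eqref{fact}.
\end{proof}

This lemma is the only place where admissibility is used. It yields the following
lower bound. Here and below, $e$ is a positive integer or $\infty$, and $\pi^\infty=0$.

\begin{proposition}\label{lower}
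Let $(I_m)_{m\in\Z}$ be a decreasing chain of two-sided ideals of $A$, with $I_m=A$ for
$m\leq0$. Assume that:

${\sf (a)}$ $\xi_i(I_m)\subset I_{m-1}$ and $\pi I_m\subset I_{m+w}$, for all $i$ and
$m$;

${\sf (b)}$ the $r\times r$ matrix $(u_{ij})$ is invertible over $A/I_m$, for all $m$;

${\sf (c)}$ $\pi^j\notin I_{wj+1}$ for $0\leq j<e$.

\noindent
Then $\len_R(A/I_m)\geq c\,m^{r+1}$ for $1\leq m\leq we$, where $c>0$ depends only on
$r$, $w$ and $v(\hbar)$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{diff}
P(z)\in I_m\quad\Longrightarrow\quad(\partial^\alpha P)(z)\in I_{m-|\alpha|}
\ \text{ for all }\alpha .
\end{equation}
Let $n\leq m$ be the largest integer such that
$(\partial^\alpha P)(z)\in I_{n-|\alpha|}$ for all $\alpha$. It exists because
$I_0=A$. Suppose that $n<m$. We obtain a contradiction by proving, by induction on
$|\alpha|$, that $(\partial^\alpha P)(z)\in I_{n+1-|\alpha|}$.

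This holds for $\alpha=0$. Assume it for some $\alpha$, and apply Lemma \ref{chain} to
$\partial^\alpha P$. By (a), the left hand side lies in $I_{n-|\alpha|}$. Since
$w\epsilon\geq2$, a term with $|\beta|\geq2$ lies in the ideal of index
$n-|\alpha|-|\beta|+2(|\beta|-1)\geq n-|\alpha|$. Hence
$\sum_j(\partial_j\partial^\alpha P)(z)\,u_{ij}\in I_{n-|\alpha|}$ for all $i$. By (b),
each $(\partial_j\partial^\alpha P)(z)$ lies in $I_{n-|\alpha|}$. This is the induction
step, and \eqref{diff} follows.

Now let $1\leq m\leq we$. Order the monomials first by degree and then
lexicographically. Suppose that $P(z)\in I_m$, and let $P_\alpha t^\alpha$ be the
leading term of $P$. Then $\partial^\alpha P=\alpha!\,P_\alpha$, and this scalar lies
in $I_{m-|\alpha|}$. Its valuation $j$ satisfies $wj\geq m-|\alpha|$: this follows from
(c) if $j<e$, and from $m\leq we$ otherwise. Since $v(\alpha!)\leq|\alpha|v(\hbar)$, we
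get
\[
v(P_\alpha)\geq m/w-c_1|\alpha|,\qquad c_1=v(\hbar)+1/w .
\]
In particular, $v(P_\alpha)\geq m/2w$ if $|\alpha|\leq D:=m/(2wc_1)$. Consider the image
in $A/I_m$ of the polynomials of degree at most $D$, filtered by the leading monomial.
There are at least $D^r/r!$ steps, and each has length at least $m/2w$.
\end{proof}

\subsection{}\label{local}
We now prepare the upper bounds. Let $N$ be a finitely generated left $A$-module, and
let $\zeta\in X$. We say that $N$ is {\it $e$-flat of length $\ell$ at $\zeta$} if
$\pi^eN=0$, the $Z_\zeta$-module $(N/\pi N)_\zeta$ has finite length $\ell>0$, and the
surjections
\begin{equation}\label{flat}
\pi^j:\ N/\pi N\longrightarrow\pi^jN/\pi^{j+1}N,\qquad 0\leq j<e,
\end{equation}
are bijective at $\zeta$. A lattice in $M$ is $\infty$-flat at each generic point of
$\var(M)$.

An $A$-bimodule $N$, with central action of $R$, will be called {\it Harish-Chandra} if
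it is finitely generated on the left and, for each $z\in\cZ$, there is an additive map
$\xi_z:N\to N$ such that
\[
zn-nz=\hbar\,\xi_z(n),\qquad
\xi_z(anb)=\xi_z(a)nb+a\,\xi_z(n)b+an\,\xi_z(b).
\]
An example is the image of $A$ in $A_K/I$. We shall prove the following refinement of
Theorem \ref{ineq}(i). The case of finite $e$ is needed in \S\ref{sec-irr}.

\begin{proposition}\label{bimod}
Let $\zeta\in X$ satisfy $\dim\zeta<\rk\zeta$, and let $\ell\geq1$. There is a finite
constant $e_0=e_0(A,\zeta,\ell)$ such that no Harish-Chandra bimodule is $e$-flat of
length $\ell$ at $\zeta$ with $e>e_0$.
\end{proposition}

In proving this proposition and Theorem \ref{ineq}(ii), we may assume that $k$ is
algebraically closed. Indeed, there is a complete discrete valuation ring $R'\supset R$
with uniformizer $\pi$ and residue field $\bar k$ \cite[Thm.~29.1]{Ma}. Replace $A$ and
$N$ by their completed tensor products with $R'$, replace $\cZ$ by its $R'$-span, and
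replace $\zeta$ by a point above it. All the hypotheses are preserved, and so are
$\dim\zeta$ and $\rk\zeta$. The length $\ell$ is multiplied by a number depending only
on $\zeta$.

So let $k=\bar k$, and let $N$ be $e$-flat of length $\ell$ at $\zeta$. Write $Y$ for
the closure of $\zeta$, and put $d=\dim\zeta$, $r=\rk\zeta$. We may assume that $r>0$.
A general closed point $x\in Y$ has the following properties:
\begin{itemize}
\item $Y$ is smooth at $x$, and $\rk x=r$;
\item the maps \eqref{flat} are bijective at $x$ (their kernels form an ascending
chain, so this is a finite set of conditions);
\item $(N/\pi N)_x$ has a filtration with $\ell$ quotients, each isomorphic to
$\mathcal{O}_{Y,x}$.
\end{itemize}
Fix such a point, with maximal ideal $\mathfrak m_x\subset Z$. Choose
$z_1,\dots,z_r\in\cZ$ such that $(u_{ij})$ is invertible at $x$. Choose also
$s_1,\dots,s_d\in\cZ$ that vanish at $x$ and restrict to local coordinates on $Y$. Let
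$\fM\subset A$ be the preimage of $\mathfrak m_x\cdot(A/\pi A)$. Note that $(u_{ij})$
is invertible modulo any power of $\fM$.

The ideal $\fM$ is generated by $\pi$ and by elements that are central modulo $\pi$.
An ideal of a Noetherian ring with a centralizing sequence of generators has the
Artin--Rees property \cite[4.2.2, 4.2.7]{MR}. Hence $\fM$-adic completion is exact on
finitely generated modules. Let $\hN$ be the completion of $N$. Then $\hN/\pi\hN$ is
free of rank $\ell$ over $k[[s_1,\dots,s_d]]$, and $\pi^j$ identifies it with
$\pi^j\hN/\pi^{j+1}\hN$ for $j<e$. Lift a basis to $n_1,\dots,n_\ell\in\hN$. By
successive approximation in $\pi$, each element of $\hN$ has a unique expansion
\begin{equation}\label{expand}
\sum_{b,\alpha}c_{b\alpha}\,s^\alpha n_b,\qquad c_{b\alpha}\in R/\pi^eR .
\end{equation}

Give $\pi$ the weight $w$, and give each $s_i$ the weight $1$. Let $F^m\subset A$ be
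spanned by the products $a_0y_1a_1\cdots y_ha_h$, where $a_i\in A$, and where the
elements $y_i\in\{\pi,s_1,\dots,s_d\}$ have total weight at least $m$. This is a
multiplicative filtration by two-sided ideals, and $\xi_z(F^m)\subset F^{m-1}$. Put
$N^m=F^m\hN$.

\begin{lemma}\label{basis}
\vi $N^m$ consists of the series \eqref{expand} such that
$w\,v(c_{b\alpha})+|\alpha|\geq m$ whenever $c_{b\alpha}\neq0$. In particular,
$\len_R(\hN/N^m)\leq\ell\,m^{d+1}$ for $m\geq1$, and $\pi^jn_1\notin N^{wj+1}$ for
$j<e$.

\vii $\fM^\ell N^m\subset N^{m+1}$.
\end{lemma}

\begin{proof}
We have $[s_i,A]\subset\pi A\subset F^3$. Thus $\gr_FA$ is generated over $A/F^1$ by
the symbols of $\pi,s_1,\dots,s_d$, and these symbols are central. Consequently
\begin{equation}\label{Fm}
F^m=\sum_{wj+|\alpha|=m}\pi^js^\alpha A+F^{m+1}.
\end{equation}
Let $G^m$ be the set of series described in (i). Group the monomials of degree at
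least $m$ according to their first $m$ letters. This writes an element of $G^m$ as a
finite sum of terms $\pi^js^\alpha n$, with $n\in\hN$ and $wj+|\alpha|\geq m$. So
$G^m\subset N^m$.

In particular, $\hN=\sum Rn_b+N^1$. Together with \eqref{Fm}, this gives
$N^m\subset G^m+N^{m+1}$. By iteration, any $n\in N^m$ differs from a series in $G^m$
by an element of $\bigcap_iN^i$. This intersection is zero, since
$F^{wj}\subset\fM^j$. Part (i) follows.

The module $\hN/N^1$ has dimension $\ell$ over $k$ and is supported at $x$, so it is
killed by $\fM^\ell$. Part (ii) now follows from \eqref{Fm} and the centrality of the
symbols.
\end{proof}

\subsection{Proof of Proposition \ref{bimod} and of Theorem \ref{ineq}(i)}
Let $N$ be a Harish-Chandra bimodule. The right action of $A$ and the operators $\xi_z$
are $\fM$-adically continuous, so they extend to $\hN$. We have
$\xi_z(N^m)\subset N^{m-1}$. Consider the two-sided ideals
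\[
I_m=\{a\in A\mid\hN a\subset N^m\}.
\]

They satisfy condition (a) of Proposition \ref{lower}, because
$n\,\xi_z(a)=\xi_z(na)-\xi_z(n)a$ and $\pi\in F^w$. The identity
$nz=zn-\hbar\,\xi_z(n)$ shows that $\hN\fM\subset\fM\hN$. By Lemma \ref{basis}(ii), we
get $\fM^{\ell m}\subset I_m$, and (b) follows. Condition (c) holds by Lemma
\ref{basis}(i).

The elements $n_b$ generate $\hN/N^m$ as a left module. Therefore the map
$a\mapsto(n_1a,\dots,n_\ell a)$ embeds $A/I_m$ in $(\hN/N^m)^{\ell}$. We conclude that
\[
c\,m^{r+1}\leq\len_R(A/I_m)\leq\ell^2m^{d+1}\qquad\text{for }1\leq m\leq we .
\]
If $r>d$, this forces $we\leq\ell^2/c$, which proves the proposition. Theorem
\ref{ineq}(i) is the case $e=\infty$, applied to the image of $A$ in $A_K/I$.\qed

\subsection{Proof of Theorem \ref{ineq}(ii)}
Let $N$ be a lattice in $M$, so that $e=\infty$. Put
\[
J_m=\{a\in A\mid aN^i\subset N^{i+m}\ \text{for all }i\geq0\}.
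\]
This is a multiplicative filtration by two-sided ideals. By Lemma \ref{basis}, we have
$\fM^\ell\subset J_1$ and $\pi^j\notin J_{wj+1}$. By the same lemma, $\pi a\in J_{m+w}$
if and only if $a\in J_m$. Since $[z,J_m]\subset J_m$, it follows that
$\xi_z(J_m)\subset J_{m-h}$, where $h=w\,v(\hbar)$.

We claim that
\begin{equation}\label{upper}
\len_R(A/J_m)\leq\ell^2(m+1)^d(2m)^{d+1},\qquad m\geq1 .
\end{equation}
It suffices to show that $a\in J_m$ whenever $as^\alpha n_b\in N^{2m}$ for all $b$ and
all $|\alpha|\leq m$. Formula \eqref{move}, applied to the elements $s_i$, reads
$as^\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta s^{\alpha-\beta}a_\beta$, with
$a_\beta\in\pi^{|\beta|}A$. Induction on $|\beta|$ gives
$a_\beta n_b\in N^{m+|\beta|}$ for $|\beta|\leq m$. The same inclusion holds for
$|\beta|>m$, because then $w|\beta|\geq m+|\beta|$. Using the formula once more, we
find that $as^\alpha n_b\in N^{m+|\alpha|}$ for every $\alpha$. Modulo $N^{i+m}$, the
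module $N^i$ is spanned over $R$ by the elements $\pi^js^\alpha n_b$ with
$wj+|\alpha|\geq i$. Hence $a\in J_m$, as claimed.

The derivations lower the filtration $J$ by too much for Proposition \ref{lower} to
apply. We therefore put
\[
I_m=\{a\in A\mid \xi_{i_1}\cdots\xi_{i_n}(a)\in J_{m-n}
\ \text{for all }n\geq0\text{ and all }i_1,\dots,i_n\}.
\]
By the Leibniz rule these are two-sided ideals, and they satisfy (a) by construction.
Moreover $J_{hm}\subset I_m\subset J_m$ for $m\geq0$. Indeed, for $n\leq m$ a product
of $n$ derivations takes $J_{hm}$ into $J_{h(m-n)}\subset J_{m-n}$, and for $n>m$ the
condition is empty. These two inclusions give (b) and (c). Proposition \ref{lower} and
\eqref{upper} now yield
\[
c\,m^{r+1}\leq\len_R(A/I_m)\leq\len_R(A/J_{hm})=O(m^{2d+1}).
\]
Thus $r\leq2d$.\qed

\section{Proof of Theorem \ref{irr}}\label{sec-irr}

\subsection{}
The residue field is again arbitrary. We need the following finiteness theorem of
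Grothendieck, see \cite[\S5.11]{EGA}.

\begin{lemma}\label{hartogs}
Let $U\subset X$ be open, and let $Q$ be a finitely generated $Z$-module whose only
associated point $\eta$ lies in $U$. If $\overline{\{\eta\}}\sm U$ has codimension at
least two in $\overline{\{\eta\}}$, then $\Gamma(U,Q)$ is a finitely generated
$Z$-module.\qed
\end{lemma}

Let $B$ be the image of $A$ in $B_K=A_K/I$. By Definition \ref{leaves}, every point
$\zeta\in W$ satisfies $\dim\zeta\leq\rk\zeta$, with equality only for the generic
points of leaves. So Theorem \ref{ineq}(i) shows that each component of $\var(I)$ is
the closure of a leaf.

Choose a component $\overline L$ of maximal dimension $r$, where $L$ is a leaf with
generic point $\eta$. The rank is at most $r$ on $\var(I)$. Hence $L$ is open in
$\var(I)$. The rank is at most $r-2$ on $\overline L\sm L$, and therefore
\begin{equation}\label{codim}
\dim(\overline L\sm L)\leq r-2 .
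\end{equation}

Lemma \ref{hartogs} cannot be applied to $B/\pi B$, since in characteristic $p$ this
module may have embedded points on $L$. We first change the lattice.

\subsection{}
We define lattices $B=M_0\subset M_1\subset\cdots$ in $B_K$, each of which is a
sub-bimodule stable under all the $\xi_z$. Given $M_i$, let $T_i$ be the kernel of the
localization map $M_i/\pi M_i\to(M_i/\pi M_i)_\eta$, and let $Q_i$ be its image. The
only associated point of $Q_i$ is $\eta$. The kernel $T_i$ is a sub-bimodule. It is
stable under $\xi_z$, because $fm=0$ with $f\in Z$ implies $f^2\xi_z(m)=0$. Put
\[
M_{i+1}=\pi^{-1}\{m\in M_i\mid m\bmod\pi M_i\in T_i\}.
\]

We have $M_i/\pi M_{i+1}=Q_i$, and multiplication by $\pi$ identifies $M_{i+1}/M_i$
with $T_i$. So there is an exact sequence
\[
0\longrightarrow Q_i\longrightarrow M_{i+1}/\pi M_{i+1}\longrightarrow T_i
\longrightarrow0 .
\]
The submodule $T_{i+1}$ of the middle term meets $Q_i$ trivially. We obtain injections
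\begin{equation}\label{inj}
T_{i+1}\hookrightarrow T_i,\qquad Q_i\hookrightarrow Q_{i+1},\qquad\text{with}\qquad
Q_{i+1}/Q_i\simeq T_i/T_{i+1}.
\end{equation}
The first injection is the map $\pi:M_{i+2}/M_{i+1}\to M_{i+1}/M_i$.

\begin{lemma}\label{stop}
For large $i$, the support of $T_i$ does not meet $L$.
\end{lemma}

\begin{proof}
The supports decrease, so they are eventually equal to a closed set
$S\subset\var(I)$, and $\eta\notin S$. Suppose that $S$ meets $L$. Since $L$ is open in
$\var(I)$, some generic point $\zeta$ of $S$ lies in $L$. Then
$\dim\zeta<r=\rk\zeta$. Choose $i$ such that $(T_j)_\zeta$ has the same finite length
$\ell>0$ for all $j\geq i$.

For any $e\geq1$, the quotient $N=M_{i+e}/M_i$ is a Harish-Chandra bimodule killed by
$\pi^e$. Length at $\zeta$ extends to an additive function $\lambda$ on finitely
generated $A$-modules killed by a power of $\pi$, and $\lambda(N)=e\ell$. By
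\eqref{inj}, the kernel of $\pi$ on $N$ is $M_{i+1}/M_i$. Hence
$\lambda(N/\pi N)=\lambda(M_{i+1}/M_i)=\ell$.

The $e$ modules $\pi^jN/\pi^{j+1}N$, $0\leq j<e$, are quotients of $N/\pi N$, and their
lengths at $\zeta$ add up to $e\ell$. So all the maps \eqref{flat} are bijective at
$\zeta$. Thus $N$ is $e$-flat of length $\ell$ at $\zeta$. For large $e$, this
contradicts Proposition \ref{bimod}.
\end{proof}

\subsection{}
Let $U$ be the complement in $X$ of the closed set $\var(I)\sm L$. By Lemma \ref{stop}
and \eqref{inj}, there is $j$ such that $Q_j\to Q_i$ is an isomorphism over $U$ for all
$i\geq j$. The modules $Q_i$ therefore form an ascending chain in $\Gamma(U,Q_j)$. This
is a finitely generated $Z$-module, by \eqref{codim} and Lemma \ref{hartogs}. So the
chain stabilizes, say at $Q_i$.

Put $M_\infty=\bigcup_nM_n$ and $D=\bigcap_n\pi^nM_\infty$. Then
\[
M_\infty/\pi M_\infty=\varinjlim M_n/\pi M_n=\varinjlim Q_n=Q_i .
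\]
In particular $M_\infty=M_i+\pi M_\infty$. Since $M_i$ is $\pi$-adically complete,
successive approximation gives $M_\infty=M_i+D$.

We claim that $D=0$. It is a sub-bimodule and a $K$-subspace, hence an ideal of $B_K$.
The intersection $D_0=D\cap M_i$ is a lattice in $D$, and $D_0/\pi D_0$ embeds in
$M_i/\pi M_i$. Its image maps to zero in $M_\infty/\pi M_\infty$, so it lies in $T_i$.
Thus the variety of the left module $D$ does not contain $\eta$. On the other hand, by
Goldie's theorem, a nonzero ideal of the prime Noetherian ring $B_K$ contains a regular
element. Such an ideal contains a copy of the left module $B_K$, whose variety does
contain $\eta$. The claim follows.

We conclude that $M_\infty=M_i$. Hence $T_i=0$, and
\[
\var(I)=\Supp(M_i/\pi M_i)=\Supp Q_i=\overline L .
\]
The theorem is proved.\qed

\section{Proof of Theorem \ref{sharp}}\label{sec-sharp}

\subsection{}
Suppose that $\hbar$ is not admissible. Then $\operatorname{char}k=p>0$ and
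$p\in\hbar^{p-1}R$. The case $p=0$ in $R$ is included. We construct an automorphism
that is close to translation by $\hbar$ and has a periodic orbit. Put
\[
b_j=(\pi+j)\hbar\quad(0\leq j<p),\qquad
\phi(t)=\prod_{j=0}^{p-1}(t-b_j),\qquad
g(t)=1-\frac{p}{(p-1)!\,\hbar^{p-1}}\prod_{j=0}^{p-2}(t-b_j).
\]
The $b_j$ are distinct and nonzero, and $g\in R[t]$. We have $g(b_j)=1$ for $j<p-1$,
and $g(b_{p-1})=1-p$. Thus the map $t\mapsto t+\hbar g(t)$ permutes the $b_j$
cyclically.

Let $C$ be the $\pi$-adic completion of $R[t,g^{-1}]$. The formula
$\sigma(t)=t+\hbar g(t)$ defines an endomorphism of $C$. It is the identity modulo
$\hbar$, hence an automorphism. The quotient $C/\phi C=R[t]/(\phi)$ embeds in $R^p$ by
evaluation at the $b_j$. Therefore $\sigma(\phi C)=\phi C$, and $\sigma^p$ acts
trivially on $C/\phi C$.

The completion of the skew Laurent ring $C[x^{\pm1};\sigma]$ is a quantization with
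$\cZ=A$. Its Poisson bracket $\{x,t\}=g(t)x$ is nondegenerate. It acts on $C/\phi C$,
with $x$ acting by $\sigma$, and this is a free $R$-module of rank $p$. The varieties
of the resulting $A_K$-module and of its annihilator are finite and nonempty. This
proves part (ii).

\subsection{}
Let $H\subset C[x^{\pm1};\sigma]$ be the subalgebra generated by $C$, $x$ and
$y=tx^{-1}$. It is a generalized Weyl algebra in the sense of \cite{Ba}:
\[
yx=t,\qquad xy=\sigma(t),\qquad
H=\bigoplus_{n\geq0}Cx^n\oplus\bigoplus_{n>0}Cy^n .
\]
Grade it by $\deg x=1$, $\deg y=-1$. Choose $q\in1+\hbar R$ that is not a root of
unity, and let $\tau$ be the automorphism of $H$ that acts by $q^n$ in degree $n$. Take
a second copy of $C$, with coordinate $s$. Let $A$ be the $\pi$-adic completion of
\[
(H\otimes_RC)[\kappa^{\pm1};\tau\otimes\sigma],\qquad \deg s=\deg\kappa=0 .
\]
This algebra is $\pi$-torsion free, it is commutative modulo $\hbar$, and
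\[
X=\Spec k[x,y,s,\kappa^{\pm1},g(xy)^{-1},g(s)^{-1}].
\]
We have $\{x,y\}=g(xy)$, $\{\kappa,s\}=g(s)\kappa$ and $\{s,x\}=\{s,y\}=0$. The
Pfaffian is a unit, so $X$ is symplectic.

The quotient of $A$ by $\phi(t)$ and $\phi(s)$ is the completion of a nonzero free
$R$-module. Hence these two elements lie in a maximal ideal $I\subset A_K$, and $I$ is
primitive. Let $B$ be the image of $A$ in $B_K=A_K/I$. Since $\phi\equiv t^p$ modulo
$\pi$, we have $\var(I)\subset\{xy=0\}$. Since all $b_j\neq0$, the elements $t$ and
$\sigma(t)$ are invertible in $B_K$, and hence so are $x$ and $y$. We show that neither
$x$ nor $y$ vanishes on $\var(I)$. This will prove that $\var(I)$ is reducible.

Suppose that $x$ vanishes on $\var(I)$. Then, for some $N\geq1$, there is a relation
$x^N=\pi\sum_na_n$ in $B$, where $a_n\in A$ has degree $n$ and $a_n\to0$ as
$|n|\to\infty$. Put $\rho=q^p$, and let $\theta$ be conjugation by $\kappa^p$ on $B_K$.
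It acts by $\rho^n$ on elements of degree $n$. Consider the operator
\[
\Pi_m=\prod_{i=1}^m
\frac{(\rho^{i-N}\theta-1)(\rho^{i+N}\theta^{-1}-1)}{(\rho^i-1)^2}.
\]
Its eigenvalue in degree $n$ is a product of two Gaussian binomial coefficients, so it
lies in $R$. This eigenvalue is $1$ for $n=N$, and it is $0$ for $0<|n-N|\leq m$. Apply
$\Pi_m$ to the relation and let $m\to\infty$. We get $x^N=\pi a_N$ in $B$. But
$a_N=a'x^N$ for some $a'\in A$, and $1-\pi a'$ is a unit. So $x^N=0$ in $B$, a
contradiction. The same argument, in degree $-N$, applies to $y$. Part (i) is
proved.\qed

\section{Applications}

\subsection{Filtered algebras over $\C$}\label{filtered}
Let $\cA$ be a nonnegatively filtered $\C$-algebra with $\gr\cA$ finitely generated
and $[\cA_i,\cA_j]\subset\cA_{i+j-l}$, where $l\geq1$. The $t$-adic completion $A$ of
the Rees algebra $\bigoplus\cA_it^i$ is a quantization over $R=\C[[t]]$, with
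$\hbar=t^l$ and $X=\Spec\gr\cA$.

Let $\cB$ be a prime quotient of $\cA$. Its completed Rees algebra $B$ is a torsion
free quotient of $A$, with $B/tB=\gr\cB$. We have $\cB\subset B_K\subset\cB((t))$. Let
$f,f'\in B_K$ be nonzero, with lowest coefficients $f_0,f'_0$. There is $b\in\cB$ with
$f_0bf_0'\neq0$, and then $fbf'\neq0$. So $B_K$ is prime. Theorem \ref{irr} now gives
the Irreducibility theorem of \cite{Gi}.

\subsection{Affinoid completions}
Let $S\subset\C$ be a finitely generated ring. Let $\cA$ be a nonnegatively filtered
$S$-algebra with $[\cA_i,\cA_j]\subset\cA_{i+j-l}$, $l\geq1$, such that $\gr\cA$ is
flat and finitely generated over $S$. Given a homomorphism $S\to R$ and an integer
$n\geq1$, let $A_n$ be the $\pi$-adic completion of
$\sum_i\pi^{ni}(\cA_i\otimes_SR)$, as in \cite{AW}. This is a quantization with
$\hbar=\pi^{nl}$ and $X=\Spec(\gr\cA\otimes_Sk)$.

\begin{corollary}\label{affinoid}
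Suppose that $\Spec(\gr\cA\otimes_S\C)$ has finitely many symplectic leaves. There is
a nonzero $f\in S$, depending only on the Poisson algebra $\gr\cA$, with the following
property. For every homomorphism $S[1/f]\to R$, and every $n$ such that $\pi^{nl}$ is
admissible, the variety of any prime ideal of $A_n[1/\pi]$ is the closure of a single
leaf.
\end{corollary}

\begin{proof}
The loci of constant rank are defined over $S$. The number of connected components of
their geometric fibers, the number of irreducible components, and the dimensions of
these components are constant over a dense open subset of $\Spec S$ \cite[\S9]{EGA}.
Over this subset, the geometric fibers satisfy Definition \ref{leaves}. The condition
descends from $\bar k$ to $k$, and Theorem \ref{irr} applies.
\end{proof}

The corollary applies to integral forms of the spherical symplectic reflection
algebras (at $t=1$) considered in \cite[\S6]{Gi}, and of quantized conical symplectic
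resolutions. The excluded primes do not depend on the ideal.

The same proof works for an algebra that is flat over $S[q^{\pm1}]$ and whose
specialization at $q=1$ is commutative, finitely generated, and has finitely many
leaves over $\C$. The conclusion then holds for its completed specializations at all
$q\in R$ with $0<|q-1|<|p|^{1/(p-1)}$.

\subsection{Enveloping algebras}
Let $\g$ be any Lie algebra that is free of finite rank over $R$, and let $A$ be the
completion of $U(\pi^n\g)$, where $n\geq1$. Here $\hbar=\pi^n$ and $X=\g_k^*$. The rank
at $\chi$ is the codimension of the stabilizer of $\chi$ in the Lie algebra. Theorems
\ref{irr} and \ref{ineq} give the following.

\begin{corollary}
Let $\pi^n$ be admissible, and let $k$ be algebraically closed.

\vi Let $M$ be a finitely generated $A_K$-module, let $Y$ be a component of $\var(M)$,
and let $\chi\in Y$ be a closed point. Then
$2\dim Y\geq\dim\g_k/(\g_k)_\chi$.

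\vii Let $\g$ be the Lie algebra of a split semisimple group, and let
$\operatorname{char}k$ be very good for it. If $I\subset A_K$ is prime and $\var(I)$
lies in the nilpotent cone, then $\var(I)$ is the closure of one nilpotent orbit.
\end{corollary}

\begin{proof}
For (i), the rank at $\chi$ is at most the rank at the generic point of $Y$. For (ii),
in very good characteristic there are finitely many nilpotent orbits and the orbit
maps are separable. So the orbits are the leaves of the nilpotent cone.
\end{proof}

For semisimple $\g$, lower bounds of the type (i) were obtained in \cite{AW} for all
$n>0$, and the ideals themselves are studied in \cite{St}. Part (i) makes no assumption
on the structure of $\g$.

\subsection{Lifts to the Witt vectors}
Let $k$ be perfect of odd characteristic $p$, and let $R=W(k)$. Let $A$ be any
$p$-torsion free, $p$-adically complete $R$-algebra such that $A/pA$ is finite over its
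center $Z$, and $Z$ is finitely generated. Take $\cZ$ to be the preimage of $Z$. Then
$A$ is a quantization with the admissible parameter $\hbar=p$. Thus Theorem \ref{ineq}
holds for every such algebra, and Theorem \ref{irr} holds whenever $\Spec Z$ has
finitely many leaves. The setting of \cite{T} is the case where $A/pA$ is Azumaya and
$\Spec Z$ is smooth and symplectic.

\end{document}
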